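\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega_{\rm FS}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/}}{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/}}{\medskip}

\title[Random polynomials and tangent cones]{Mass and zeros of random
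polynomials\\ from the tangent cones of the Newton polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman and Zelditch determined the expected mass density and the expected
zeros of Gaussian random polynomials with Newton polytope $NP$, as
$N\to\infty$. We give a short proof of their theorems, including the complete
$\ccal^\infty$ expansion of the mass in the forbidden region. The mass density
is a multiple of a multinomial probability. We tilt the multinomial law and
replace $P$ by a tangent cone before taking Fourier transforms. What remains is
a Laplace integral whose only peak is at the origin and whose amplitude does
not depend on $N$. The results on zeros then follow from Fatou's lemma. The
polytope need not be Delzant or simple.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Confining the exponents of a random polynomial to a polytope changes where the
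polynomial is large and where it vanishes. Shiffman and Zelditch \cite{SZ1}
discovered that in high degree the torus $\C^{*m}=(\C\setminus\{0\})^m$ splits
into an {\it allowed region}, where the constraint has almost no effect, and a
{\it forbidden region}, where the mass is exponentially small and the zeros
obey a law determined by the faces of the polytope. The aim of this paper is to
derive their four theorems directly from the multinomial distribution.

We begin with the ensemble. Let $\Si\subset\R^m$ be the unit simplex and $p$ a
positive integer. Throughout, a {\it polytope\/} $P\subset p\Si$ is the convex
hull of finitely many lattice points, and is assumed to meet the interior
$p\Si^\circ$. Sums over $\al\in NP$ run over lattice points, and $\#(NP)$ is
their number. Put
$$d_N=\prod_{j=1}^m(Np+j),\qquad
\binom{Np}{\al}=\frac{(Np)!}{(Np-\sum\al_j)!\,\al_1!\cdots\al_m!},$$
and consider the polynomials
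\begin{equation}\label{f}
f(z)=\sum_{\al\in NP}\lambda_\al\sqrt{d_N\binom{Np}{\al}}\;z^\al .
\end{equation}
The normalized monomials in (\ref{f}) are orthonormal for the
${\rm SU}(m+1)$-invariant inner product in degree $Np$. We write $\E_{|NP}$ for
the expectation when the $\lambda_\al$ are independent standard complex
Gaussians, and $\E_{\nu_{NP}}$ when $(\lambda_\al)$ is uniform on the unit
sphere. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, the Fubini--Study form,
pointwise norm and moment map are
$$\om=dd^c\log(1+\|z\|^2),\quad
|f(z)|^2_{\rm FS}=\frac{|f(z)|^2}{(1+\|z\|^2)^{Np}},\quad
\mu(z)=\frac{(|z_1|^2,\dots,|z_m|^2)}{1+\|z\|^2}.$$

Faces of $P$ are taken to be relatively open, so that they partition $P$. Each
lies either in $p\Si^\circ$ or in the boundary of $p\Si$. The normal cone
$C_x=\{v:\ip{v}{y-x}\le0\ \text{for all } y\in P\}$ depends only on the face
$F$ containing $x$, and is also denoted $C_F$.

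\begin{defin}
The {\it allowed region\/} is $\acal_P=\{z\in\C^{*m}:p\mu(z)\in P^\circ\}$. The
{\it flow-out\/} of a face $F\subset p\Si^\circ$ is
$$\rcal_F=\{e^{v/2}\cdot z:\ v\in C_F,\ p\mu(z)\in F\},$$
where the product is taken coordinatewise. Boundary points of flow-outs are
called {\it transition points}.
\end{defin}

Let $Z_{f_1,\dots,f_k}$ be the current of integration over the common zeros in
$\C^{*m}$ of independent polynomials $f_1,\dots,f_k$. The first theorem treats
$k=m$, where the zeros are isolated.

\begin{maintheo}\label{points}
If $P$ has interior, then
$(Np)^{-m}\,\E_{|NP}(Z_{f_1,\dots,f_m})\to{\bf 1}_{\acal_P}\,\om^m$ in total
variation. In particular, for every Borel set $U\subset\C^{*m}$,
$$(Np)^{-m}\,\E_{|NP}\,\#\{z\in U:f_1(z)=\dots=f_m(z)=0\}
\to\int_{U\cap\acal_P}\om^m .$$
\end{maintheo}

The central result concerns the mass. For smooth functions $A_N$ on an open set
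$W$, we write $A_N\sim\sum a_jN^{-j}$ if the $a_j$ are smooth and, for every
$n$, the difference $A_N-\sum_{j<n}a_jN^{-j}$ and each of its derivatives are
$O(N^{-n})$ uniformly on compact subsets of $W$. We call $A_N$ {\it
exponentially small\/} if for every compact $K\subset W$ there is $\gamma>0$
such that $A_N$ and each of its derivatives are $O(e^{-\gamma N})$ on $K$.

\begin{maintheo}\label{mass}
Suppose that $P$ has interior.
\begin{enumerate}
\item[i)] On $\acal_P$, the function $\E_{\nu_{NP}}(|f(z)|^2_{\rm FS})$ differs
by an exponentially small term from
$$\frac{d_N}{\#(NP)}=\frac{p^m}{\vol(P)}+c_1N^{-1}+c_2N^{-2}+\cdots.$$
\item[ii)] There is a function $b\in\ccal^1(\C^{*m})$, zero on
$\overline{\acal_P}$, positive elsewhere, and $\ccal^\infty$ on each
$\overline{\rcal_F}$, such that for every face $F\subset p\Si^\circ$ of
codimension $s$,
$$N^{s/2}e^{Nb(z)}\,\E_{\nu_{NP}}(|f(z)|^2_{\rm FS})\sim
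c_0^F(z)+c_1^F(z)N^{-1}+\cdots\quad\text{on }\rcal_F^\circ,$$
with $c_0^F>0$.
\end{enumerate}
\end{maintheo}

Formulas for $b$ and for the leading coefficient are given in (\ref{b}) and
(\ref{a0}). The last two theorems describe zero sets of any codimension. In
them, the $\lcal^1$ norm of a form is taken over all of $\C^{*m}$, using the
Fubini--Study metric and volume.

\begin{maintheo}\label{one}
The current $\psi_P=p\,\om-dd^cb$ is a closed semipositive $(1,1)$-form with
piecewise $\ccal^\infty$ coefficients, and
\begin{enumerate}
\item[i)] $N^{-1}\E_{|NP}(Z_f)\to\psi_P$ in $\lcal^1$;
\item[ii)] $\psi_P=p\,\om$ on $\acal_P$;
\item[iii)] $\psi_P$ is smooth and of rank $\dim F$ throughout
$\rcal_F^\circ$.
\end{enumerate}
\end{maintheo}

\begin{maintheo}\label{several}
For polytopes $P_j\subset p_j\Si$, $1\le j\le k\le m$,
$$N^{-k}\,\E_{|NP_1,\dots,NP_k}(Z_{f_1,\dots,f_k})\to
\psi_{P_1}\wedge\dots\wedge\psi_{P_k}\quad\text{in }\lcal^1 .$$
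\end{maintheo}

\begin{maincor}\label{volumes}
For every Borel set $U\subset\C^{*m}$, the expected volume of
$U\cap\{f_1=\dots=f_k=0\}$, divided by $N^k$, tends to
$\frac1{(m-k)!}\int_U\psi_{P_1}\wedge\dots\wedge\psi_{P_k}\wedge\om^{m-k}$. If
the $f_j$ all come from the same ensemble and $U=\rcal_F$ with $\dim F<k$, the
limit is $0$.
\end{maincor}

For Delzant polytopes, and with $\lcal^1_{\rm loc}$ in place of $\lcal^1$,
these are Theorems 1--4 of \cite{SZ1}. Shiffman and Zelditch themselves treated
general polytopes in \cite{SZ2}. Our contribution is the proof; the global
$\lcal^1$ convergence and formula (\ref{a0}) are by-products of it.

Let us explain where the saving comes from. In \cite{SZ1,SZ2} the mass is
written as the convolution of the projective Szeg\H o kernel with the character
$\sum_{\al\in NP}e^{i\ip\al\theta}$. This character varies with $N$, and has to
be represented as an oscillatory integral in its own right. In \cite{SZ1} that
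is done on the toric variety of $P$, by means of the Boutet de
Monvel--Sj\"ostrand parametrix and Toeplitz operators, and the correct contour
is found by a degree argument. In \cite{SZ2} it is done by an Euler--Maclaurin
formula, followed by stationary phase at boundary points of $P$ and a separate
step for non-simple polytopes.

We avoid the character altogether. At a point of $\rcal_F^\circ$, only
exponents near one point of $NF$ matter, so $P$ can be replaced by its tangent
cone along $F$. Dilating this cone by $N$ merely translates it by a lattice
vector. Hence the polytope enters through a single convergent series,
independent of $N$, and all we need to know about that series is that it is
smooth and positive at the origin. The degree argument is replaced by
maximizing a concave function. For the zeros, a comparison of total masses
replaces both the Bedford--Taylor theorem and all estimates at transition
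points. Beyond calculus and measure theory, we use only Hoeffding's inequality,
Ehrhart's theorem and the Poincar\'e--Lelong formula, each stated where it is
needed.

We close the introduction with the origins of these ideas and with related
work. Tilting is Cram\'er's method, and is the probabilistic form of the
contour shift in \cite{SZ1}. In one dimension it was developed into sharp tail
expansions by Blackwell--Hodges \cite{BH} and Bahadur--Ranga Rao \cite{BR}; our
\S\ref{s-mass} is a version of their argument for cones. The point $q$ below is
the dominating point of Ney \cite{Ne}. The link between multinomial laws and
Bergman kernels is used in \cite{Hor,Ze}, and Legendre transforms are a
standard way to describe toric limit potentials (see, e.g., \cite{BB}). Among
results on kernels, the closest to our computation is that of Zelditch--Zhou
\cite{ZZ}. For circle actions on K\"ahler manifolds they obtain the leading
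term in the forbidden region by summing over weight spaces, and their geometric
series corresponds to the case $s=1$ of (\ref{a0}). Other approaches apply in
wider settings but give less than Theorems \ref{mass}--\ref{several}. The
elementary method of Pokorny--Singer \cite{PS} gives a bound $O(N^{-\infty})$
in the forbidden region, and pluripotential theory \cite{Ba,Be} gives
logarithmic asymptotics and weak convergence of the zero currents. The use of
total masses to pass to $\lcal^1$ convergence is the device of Scheff\'e and
Pratt \cite{Pr}; compare its use for Bergman densities in \cite{Be}.

\section{Background on multinomial laws and polytopes}

\subsection{The multinomial law}

We write $z_j=e^{\rho_j/2+i\vartheta_j}$, and regard functions and sets that do
not depend on $\vartheta$ as functions and sets of $\rho\in\R^m$. For
$x\in p\Si$ put $x_0=p-\sum_{j\ge1}x_j$, and define
$$\phi(\rho)=p\log\Big(1+\sum_{j=1}^me^{\rho_j}\Big),\qquad
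g(x)=\sum_{j=0}^mx_j\log\frac{x_j}p\le0 .$$
Then $\nabla\phi=p\mu$ is a diffeomorphism $\R^m\to p\Si^\circ$, with inverse
$\nabla g(x)=(\log(x_j/x_0))_{j\ge1}$. For $x\in p\Si^\circ$ one computes
\begin{equation}\label{legendre}
\phi(\nabla g(x))=\ip x{\nabla g(x)}-g(x),\qquad
g''(x)=\Big(\frac{\delta_{jl}}{x_j}+\frac1{x_0}\Big)\ge\frac1pI .
\end{equation}
In particular $0<\phi''\le pI$.

Consider the weights
$$w_N(\al,\rho)=\binom{Np}\al e^{\ip\al\rho-N\phi(\rho)},$$
taken to be zero for $\al\notin Np\Si$. They form the multinomial law of $Np$
trials with probabilities $x_0/p,\dots,x_m/p$, where $x=\nabla\phi(\rho)$. Its
mean is $Nx$ and its covariance is $N\phi''(\rho)$. Hoeffding's inequality
\cite{Hoe} says that a binomial variable with $n$ trials differs from its mean
by at least $a$ with probability at most $2e^{-2a^2/n}$. Applied to each
$\al_j$, it gives
\begin{equation}\label{tail}
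\sum_{|\al-Nx|_\infty\ge\delta N}w_N(\al,\rho)\le2m\,e^{-2\delta^2N/p}.
\end{equation}

\subsection{The decay function and the flow-outs}

Define
\begin{equation}\label{u}
u(\rho)=\max_{x\in P}\big(\ip x\rho-g(x)\big),\qquad b=\phi-u .
\end{equation}
The function $u$ is convex, being a maximum of affine functions.

\begin{lem}\label{point}
The maximum in (\ref{u}) is attained at a single point $q=q(\rho)$, which is
the only point of $P\cap p\Si^\circ$ satisfying
\begin{equation}\label{first}
\rho-\nabla g(q)\in C_q .
\end{equation}
The map $q$ is Lipschitz, and $\nabla u=q$. If $\tau=\nabla g(q)-\rho$, then
$q=\nabla\phi(\rho+\tau)$ and
\begin{equation}\label{b}
b(\rho)=\ip q\tau+\phi(\rho)-\phi(\rho+\tau).
\end{equation}
Finally $b\ge0$, with equality exactly when $\nabla\phi(\rho)\in P$.
\end{lem}

\begin{proof}
Let $q$ be a maximum point and let $y\in P\cap p\Si^\circ$. If one of
$q_0,\dots,q_m$ vanished, the derivative of $g(q+\ep(y-q))$ would tend to
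$-\infty$ as $\ep\downarrow0$, contradicting maximality. So $q\in p\Si^\circ$,
and (\ref{first}) is the first-order condition for a maximum. If $(\rho,q)$ and
$(\rho',q')$ both satisfy (\ref{first}), then by (\ref{legendre})
$$\ip{\rho-\rho'}{q-q'}\ge\ip{\nabla g(q)-\nabla g(q')}{q-q'}\ge|q-q'|^2/p .$$
This gives uniqueness and $|q-q'|\le p|\rho-\rho'|$. By (\ref{u}),
$$\ip q{\rho'-\rho}\le u(\rho')-u(\rho)\le\ip{q'}{\rho'-\rho},$$
so $\nabla u=q$. By (\ref{legendre}), $u(\rho)=\phi(\rho+\tau)-\ip q\tau$,
which is (\ref{b}). Thus $b(\rho)$ is the height of $\phi(\rho)$ above the
tangent plane of $\phi$ at $\rho+\tau$, and is positive unless $\tau=0$. By the
uniqueness in (\ref{first}), $\tau=0$ if and only if $\nabla\phi(\rho)\in P$.
\end{proof}

In the coordinates $\rho$ we therefore have
$\rcal_F=\nabla g(F)+C_F=q^{-1}(F)$, so the flow-outs partition $\R^m$. Let
$T_F$ be the linear space parallel to $F$, and note that
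$C_F\subset T_F^\perp$.

\begin{lem}\label{regions}
On $\overline{\rcal_F}$, the map $q$ is the restriction of a smooth map of
constant rank $\dim F$; hence $\tau$, $u$ and $b$ are also smooth there. If
$\rho\in\rcal_F^\circ$, then $-\tau$ is an interior point of $C_F$ relative to
$T_F^\perp$. The transition points form a closed set of measure zero.
\end{lem}

\begin{proof}
Let $\widetilde F=(F+T_F)\cap p\Si^\circ$, and consider
$$\Phi:\widetilde F\times T_F^\perp\to\R^m,\qquad\Phi(x,v)=\nabla g(x)+v .$$
If $\Phi(x,v)=\Phi(x',v')$, pairing with $x-x'\in T_F$ and using $g''>0$ gives
$x=x'$, and then $v=v'$. Likewise, if $g''(x)\dot x+\dot v=0$, pairing with
$\dot x$ gives $\dot x=\dot v=0$. So $\Phi$ is a diffeomorphism onto an open
set. On $\rcal_F$, and by continuity on its closure,
$(q,-\tau)\in\widetilde F\times T_F^\perp$ and $\Phi(q,-\tau)=\rho$. Thus $q$
is the first component of $\Phi^{-1}$. The remaining claims hold because
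$\rcal_F=\Phi(F\times C_F)$, and the boundary of the convex set $F\times C_F$
has measure zero.
\end{proof}

\subsection{Tangent cones}\label{s-cones}

Fix a face $F\subset p\Si^\circ$ and let $s=m-\dim F$. Describe $P$ by finitely
many affine inequalities, and discard those that are strict on $F$. For any
$q\in F$, the remaining ones define a set $q+\Lambda$, where the cone
$\Lambda=\Lambda+T_F$ does not depend on $q$. We have
\begin{equation}\label{local}
P\subset q+\Lambda,\qquad
(q+\Lambda)\cap\{x:|x-q|_\infty<\delta\}\subset P,
\end{equation}
where one $\delta>0$ serves for all $q$ in a given compact subset of $F$. It
follows that $C_F=\{v:\ip vy\le0\ \text{for all }y\in\Lambda\}$.

Since $T_F$ is spanned by lattice vectors, $\Z^m/(\Z^m\cap T_F)$ is free of
rank $s$. So there is a linear map $L:\R^m\to\R^s$ with
$$\ker L=T_F,\qquad L(\Z^m)=\Z^s .$$
On $F$ it takes a constant value $\ell$, which lies in $\Z^s$ because the
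vertices of $\overline F$ are lattice points. Put $\Gamma=L(\Lambda)$. For
$q\in F$,
\begin{equation}\label{dilate}
\al\in N(q+\Lambda)\iff L\al-N\ell\in\Gamma .
\end{equation}

For $\rho\in\rcal_F^\circ$ we can write $\tau=L^*t$, where $t=t(\rho)\in\R^s$
is smooth. The condition $-\tau\in C_F$ says that $\ip tn\ge0$ for all
$n\in\Gamma$. By Lemma \ref{regions}, this remains true when $t$ is moved by a
small distance $c$. Moving it in the direction of $-n$ gives
\begin{equation}\label{decay}
\ip tn\ge c|n|\qquad(n\in\Gamma),
\end{equation}
with $c>0$ uniform on compact subsets of $\rcal_F^\circ$.

\section{Mass asymptotics}\label{s-mass}

On the unit sphere, $\E(\lambda_\al\bar\lambda_\beta)=\delta_{\al\beta}/\#(NP)$.
Hence
\begin{equation}\label{B}
\E_{\nu_{NP}}(|f(z)|^2_{\rm FS})=\frac{d_N}{\#(NP)}\,B_N(\rho),\qquad
B_N(\rho):=\sum_{\al\in NP}w_N(\al,\rho).
\end{equation}
(The conditional Szeg\H o kernel $\Pi_{|NP}(z,z)$ of \cite{SZ1} is $d_NB_N$.)
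We shall prove:

\begin{prop}\label{kernel}
The function $B_N-1$ is exponentially small on $\acal_P$. For every face
$F\subset p\Si^\circ$, in the notation of \S\ref{s-cones},
$$N^{s/2}e^{Nb}B_N\sim a_0+a_1N^{-1}+\cdots\quad\text{on }\rcal_F^\circ,$$
where
\begin{equation}\label{a0}
a_0=\frac1{\sqrt{\det(2\pi S)}}\sum_{n\in\Gamma\cap\Z^s}e^{-\ip tn}>0,\qquad
S=L\,\phi''(\rho+\tau)\,L^* .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{mass}, assuming the proposition]
By Ehrhart's theorem \cite{Eh}, when $P$ has interior $\#(NP)$ is a polynomial
in $N$ with leading term $\vol(P)N^m$. So $d_N/\#(NP)$ is, for large $N$, a
convergent series in $N^{-1}$ with constant term $p^m/\vol(P)$. The expansions
now follow from (\ref{B}), with $c_0^F=p^ma_0/\vol(P)$. The properties of $b$
are contained in Lemmas \ref{point} and \ref{regions}.
\end{proof}

\subsection{A Laplace integral}

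The next lemma is the usual Laplace method. We include a proof in order to
account for the derivatives in the parameter.

\begin{lem}\label{laplace}
Let $\chi(\theta,\rho)$ and $G(\theta,\rho)$ be smooth complex functions on
$\R^s\times W$, with $W\subset\R^m$ open. Suppose that $|\chi|<1$ for
$\theta\in[-\pi,\pi]^s\setminus\{0\}$, and that
$\chi=1-\frac12\ip{S(\rho)\theta}\theta+O(|\theta|^3)$ with $S(\rho)$ real and
positive definite. Then
$$\frac{N^{s/2}}{(2\pi)^s}\int_{[-\pi,\pi]^s}\chi^NG\,d\theta\sim
\sum_{j\ge0}a_jN^{-j}\quad\text{on }W,\qquad
a_0=\frac{G(0,\rho)}{\sqrt{\det(2\pi S)}} .$$
\end{lem}

\begin{proof}
Let $\rho$ range over a closed ball in $W$. For small $\theta$, Taylor's
formula gives $\log\chi=-\ip{A(\theta,\rho)\theta}\theta$, where $A$ is a
smooth matrix function and $A(0,\rho)=S/2$. Choose a smooth cutoff
$\kappa(\theta)$, equal to $1$ near $0$, with support so small that on it
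$\operatorname{Re}\ip{Ay}y\ge c|y|^2$ for all $y\in\R^s$ and some $c>0$. On the
part of the cube where $\kappa\ne1$, $|\chi|$ is bounded by a constant less
than $1$, so $\int(1-\kappa)\chi^NG\,d\theta$ is exponentially small. In the
remaining integral put $\theta=\ep y$ with $\ep=N^{-1/2}$:
$$N^{s/2}\int\kappa\chi^NG\,d\theta=J(\ep,\rho):=
\int_{\R^s}e^{-\ip{A(\ep y,\rho)y}y}\,\kappa(\ep y)\,G(\ep y,\rho)\,dy .$$
Each derivative of the last integrand in $(\ep,\rho)$ is bounded by a
polynomial in $|y|$ times $e^{-c|y|^2}$. So $J$ is smooth in $(\ep,\rho)$ for
all real $\ep$, including $\ep=0$. It is even in $\ep$, as the substitution
$y\mapsto-y$ shows. Its Taylor expansion at $\ep=0$ is therefore an expansion
in powers of $\ep^2=N^{-1}$, which may be differentiated in $\rho$. The first
term is the Gaussian integral $J(0,\rho)=(2\pi)^sa_0$.
\end{proof}

\subsection{Proof of Proposition \ref{kernel}}

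Let $\rho$ range over a compact subset of $\rcal_F^\circ$. By (\ref{b}) and the
identity $\ip\tau{\al-Nq}=\ip t{L\al-N\ell}$,
\begin{equation}\label{tilt}
e^{Nb(\rho)}\,w_N(\al,\rho)=e^{-\ip t{L\al-N\ell}}\,w_N(\al,\rho+\tau).
\end{equation}
The law $w_N(\cdot,\rho+\tau)$ on the right has mean $Nq$.

\smallskip
{\it Step 1: passing to the cone.} The sum of (\ref{tilt}) over $NP$ is
$e^{Nb}B_N$. Let $I_N$ be its sum over the larger set (\ref{dilate}). By
(\ref{local}), each added $\al$ has $|\al-Nq|_\infty\ge\delta N$. By
(\ref{decay}), its factor $e^{-\ip t{L\al-N\ell}}$ is at most $1$. So
(\ref{tail}) gives
$$0\le I_N-e^{Nb}B_N\le2m\,e^{-2\delta^2N/p}.$$
The set of added $\al$ does not depend on $\rho$. Each nonzero added term
equals $\binom{Np}\al e^{\ip\al\rho-Nu(\rho)}$ with $|\al|\le Np$, so its
derivatives of order $l$ are bounded by $C_lN^l$ times the term itself. Hence
$I_N-e^{Nb}B_N$ is exponentially small.

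If $s=0$, that is, on $\acal_P$, we have $\Lambda=\R^m$, $b=0$ and $I_N=1$, and
the proof is finished. Assume from now on that $s\ge1$.

\smallskip
{\it Step 2: the sum over the cone.} Put
\begin{align*}
G(\theta,\rho)&=\sum_{n\in\Gamma\cap\Z^s}e^{-\ip tn-i\ip\theta n},\\
\chi(\theta,\rho)&=e^{-i\ip\ell\theta}
\Big(\frac{q_0}p+\sum_{j=1}^m\frac{q_j}p\,e^{i\ip{Le_j}\theta}\Big)^p,
\end{align*}
where $e_1,\dots,e_m$ is the standard basis. By (\ref{decay}), the series for
$G$ and all its derivatives converge locally uniformly, so $G$ is smooth on
$\R^s\times\rcal_F^\circ$. By the multinomial theorem,
\begin{equation}\label{char}
\chi^N=\sum_\al w_N(\al,\rho+\tau)\,e^{i\ip{L\al-N\ell}\theta}.
\end{equation}
Multiplying by $G$ and integrating term by term, we obtain
$$I_N=\frac1{(2\pi)^s}\int_{[-\pi,\pi]^s}\chi^NG\,d\theta .$$

It remains to check the hypotheses of Lemma \ref{laplace}. The numbers
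$q_0/p,\dots,q_m/p$ are positive and add up to $1$. So $|\chi|\le1$, and
equality forces $\ip{Le_j}\theta\in2\pi\Z$ for all $j$. As the $Le_j$ generate
$\Z^s$, this means $\theta\in2\pi\Z^s$. By (\ref{char}) with $N=1$, $\chi$ is
the characteristic function of $L(\al-q)$ under the law $w_1(\cdot,\rho+\tau)$.
This vector has mean $0$ and covariance $S=L\phi''(\rho+\tau)L^*$, which is
positive definite because $L$ is onto. Thus
$\chi=1-\frac12\ip{S\theta}\theta+O(|\theta|^3)$, and the lemma gives the
expansion, with leading coefficient (\ref{a0}). \qed

\section{Distribution of zeros}

\subsection{The expected zero current}

Put
$$u_N=\phi+\frac1N\log B_N
=\frac1N\log\sum_{\al\in NP}\binom{Np}\al e^{\ip\al\rho}.$$
This function is smooth and convex. Its gradient is a weighted average of the
points $\al/N$, and so lies in $P$. The following formula is well known (see
\cite{EK,SZ1}); we recall the standard argument.

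\begin{lem}\label{EZ}
If $u_N^j$ denotes the function $u_N$ for the polytope $P_j$, then
$$N^{-k}\,\E_{|NP_1,\dots,NP_k}(Z_{f_1,\dots,f_k})
=dd^cu_N^1\wedge\dots\wedge dd^cu_N^k .$$
\end{lem}

\begin{proof}
Let $Y\subset\C^{*m}$ be a closed complex submanifold, and let $f$ be as in
(\ref{f}). Dividing $f$ by one of its normalized monomials puts it in the form
$\lambda_\al+h$, with $h$ independent of $\lambda_\al$. By Sard's theorem, $0$
is therefore almost surely a regular value of $f|_Y$. In that case the
Poincar\'e--Lelong formula \cite[Ch.~3]{GH} states that
$\int_{Y\cap\{f=0\}}\eta=\int_Y\log|f|^2\,dd^c\eta$ for test forms $\eta$. Now
$f(z)$ is a complex Gaussian of variance $d_Ne^{Nu_N}$, so
$\log|f(z)|^2-Nu_N$ is an integrable random variable whose law does not depend
on $z$. By the theorems of Fubini and Stokes,
$$\E\int_{Y\cap\{f=0\}}\eta=N\int_Ydd^cu_N\wedge\eta .$$
Apply this to $f_k$ with $Y=\{f_1=\dots=f_{k-1}=0\}$, then to $f_{k-1}$, and so
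on. To justify taking the expectations one at a time, first let
$\eta=\kappa\,\om^{m-k}$ with $\kappa\ge0$, so that all the integrals are
nonnegative. This shows that the expected volume of the zero set is locally
finite, which gives integrability for every $\eta$.
\end{proof}

\subsection{Asymptotics of zeros}

For a function $V$ of $\rho$,
\begin{equation}\label{ddc}
dd^cV=\frac i{2\pi}\sum_{j,l}\frac{\partial^2V}{\partial\rho_j\partial\rho_l}\,
\frac{dz_j}{z_j}\wedge\frac{d\bar z_l}{\bar z_l},\qquad
(dd^cV)^m=m!\,\det V''\,\frac{d\rho\,d\vartheta}{(2\pi)^m}.
\end{equation}
Suppose that $V$ is strictly convex on $\R^m$ and smooth on an open set $W$.
Then $\nabla V$ is injective on $W$, and a change of variables gives
\begin{equation}\label{MA}
\int_{\{\rho\in W\}}(dd^cV)^m=m!\,\vol(\nabla V(W)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{one}]
We have $\psi_P=dd^cu$, which is closed, and is positive because $u$ is convex.
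Since $\nabla u=q$ is Lipschitz, the distributional Hessian of $u$ is the
bounded function $Dq$. Piecewise smoothness and (iii) now follow from Lemma
\ref{regions} and (\ref{ddc}). Part (ii) holds because $b=0$ on $\acal_P$. Part
(i) is the case $k=1$ of Theorem \ref{several}, proved next.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
On $\rcal_F^\circ$ we have
$$u_N=u-\frac{s\log N}{2N}+\frac1N\log\big(N^{s/2}e^{Nb}B_N\big).$$
Since $a_0>0$, Proposition \ref{kernel} shows that $u_N\to u$ there, together
with all derivatives. Let $\tcal\subset\R^m$ be the union of the sets of
transition points of $P_1,\dots,P_k$; it is closed and has measure zero. Off
$\tcal$,
$$\Psi_N:=dd^cu_N^1\wedge\dots\wedge dd^cu_N^k\ \longrightarrow\
\Psi:=\psi_{P_1}\wedge\dots\wedge\psi_{P_k}$$
pointwise. By Lemma \ref{EZ}, we must show that this convergence holds in
$\lcal^1$. Let $u^j$ be the function (\ref{u}) for $P_j$, and put
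$$V_N=\log(1+\|z\|^2)+\sum_ju_N^j,\qquad V=\log(1+\|z\|^2)+\sum_ju^j .$$
Define $D_N$ and $D$ by $(dd^cV_N)^m=D_N\,\om^m$ and $(dd^cV)^m=D\,\om^m$, so
that $D_N\to D$ off $\tcal$. We claim that, for a constant $C$ depending only
on $m$,
\begin{equation}\label{dom}
|\Psi_N|_{\rm FS}\le C D_N,\qquad\int D_N\,\om^m\le\int D\,\om^m<\infty .
\end{equation}

At a given point, diagonalize $dd^cV_N$ with respect to $\om$. Its eigenvalues
$h_1,\dots,h_m$ are at least $1$, and their product is $D_N$. Since
$0\le dd^cu_N^j\le dd^cV_N$, the $(l,l')$ entry of $dd^cu_N^j$ has modulus at
most $\sqrt{h_lh_{l'}}$. In each term of the wedge product, an index occurs at
most once as a row and once as a column. So each term is bounded by
$h_1\cdots h_m$, which proves the first inequality.

For the second, let $Q=\Si+P_1+\dots+P_k$. Both $\nabla V_N$ and $\nabla V$
take values in $Q$, so by (\ref{MA}) both integrals are at most $m!\vol(Q)$.
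Since $g\le0$, we have $V(\rho)\ge\max_{x\in Q}\ip x\rho$. For $y\in Q^\circ$,
the function $V(\rho)-\ip y\rho$ thus tends to $+\infty$ with $|\rho|$, and
$\nabla V=y$ at its minimum. So the image of $\nabla V$ contains $Q^\circ$. As
$\nabla V$ is Lipschitz, $\nabla V(\tcal)$ has measure zero. Hence (\ref{MA})
with $W=\R^m\setminus\tcal$ gives $\int D\,\om^m=m!\vol(Q)$, and (\ref{dom}) is
proved.

The functions $C(D_N+D)-|\Psi_N-\Psi|_{\rm FS}$ are nonnegative off $\tcal$,
where they tend to $2CD$. By Fatou's lemma and (\ref{dom}),
$$2C\int D\,\om^m\le2C\int D\,\om^m
-\limsup_{N\to\infty}\int|\Psi_N-\Psi|_{\rm FS}\,\om^m ,$$
so the upper limit is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points} and Corollary \ref{volumes}]
By Theorem \ref{one}, $\psi_P^k=0$ almost everywhere on $\rcal_F$ when
$\dim F<k$. In particular $\psi_P^m=p^m{\bf 1}_{\acal_P}\om^m$ almost
everywhere, and Theorem \ref{points} is the case $k=m$ of Theorem
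\ref{several}. The corollary follows on wedging Theorem \ref{several} with
$\om^{m-k}/(m-k)!$, which restricts to the volume form on the zero set.
\end{proof}

\begin{rem}
Two further statements of \cite{SZ1} follow at once. First, $u_N-\phi$ is
exponentially small on $\acal_P$, so the convergence in Theorem \ref{points} is
exponentially fast there. Second, the $u_N$ are uniformly Lipschitz and
converge to $u$ on a dense set, hence locally uniformly. Equivalently,
$\frac1N\log\Pi_{|NP}(z,z)\to-b(z)$ locally uniformly on $\C^{*m}$, transition
points included.
\end{rem}

\section{Examples}

To evaluate (\ref{a0}), note that
$\phi''(\rho+\tau)=(q_j\delta_{jl}-q_jq_l/p)$. We write $r_j=|z_j|^2$.

\subsection{The square}

Let $P=[0,1]^2$ and $p=2$, and let $F$ be the top edge. Then
$\rcal_F^\circ=\{r_2>1+r_1\}$, and on this region
$$q=\Big(\frac{r_1}{1+r_1},1\Big),\qquad
\tau=\Big(0,\log\frac{1+r_1}{r_2}\Big).$$
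With $Lx=x_2$ we have $\Gamma=(-\infty,0]$, $t=\tau_2$ and $S=\frac12$. The
series in (\ref{a0}) is geometric, and
$$\E_{\nu_{NP}}(|f(z)|^2_{\rm FS})=
\frac4{\sqrt{\pi N}}\left(\frac{4r_2(1+r_1)}{(1+r_1+r_2)^2}\right)^N
\left(\frac{r_2}{r_2-r_1-1}+O(N^{-1})\right).$$
The exponential rate agrees with the one computed in \cite{SZ1}.

\subsection{A non-simple vertex}

Let $P\subset8\Si\subset\R^3$ be the pyramid with apex $(2,2,1)$ and base
vertices $(2\pm1,2\pm1,2)$, and let $F$ be the apex, where four facets meet. On
$\rcal_F$ we have $q=(2,2,1)$, $q_0=3$ and $\tau_j=\log(q_j/(3r_j))$. We may
take $L=I$, so that $\Gamma=\{n:|n_1|,|n_2|\le n_3\}$ and $\det S=\frac32$.
Hence $\rcal_F^\circ=\{\tau_3>|\tau_1|+|\tau_2|\}$, and there
$$B_N=\frac{e^{-Nb}}{\sqrt{12\pi^3N^3}}
\Bigg(\sum_{n_3\ge0}\ \sum_{|n_1|,|n_2|\le n_3}e^{-\ip\tau n}+O(N^{-1})\Bigg).$$

\end{document}
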